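# COSET-PRESERVING SOLITONS OF INTEGRABLE REDUCTIONS OF EINSTEIN'S FIELD EQUATIONS: REDUCTION CONDITIONS AND COMPLETENESS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Belinski–Zakharov inverse scattering method applies formally to every symmetry reduced gravity or supergravity model described by a coset matrix, but the dressed matrix usually leaves the coset. We find the reduction conditions which prevent this for every simple group and every background, and show that they are necessary up to the centralizer of the group. We construct the corresponding solitons explicitly, together with the conformal factor. In five-dimensional minimal supergravity, each simple pole must carry two vectors with zero octonionic cross product. We then determine what the method can generate. Two solutions with rational axis data and the same limit at infinity are related by a group-valued dressing exactly when their axis matrices have the same signature along the real line. For split groups, including $G_{2(2)}$ and $E_{8(8)}$, every such solution is, up to a constant transformation, a soliton solution with distinct elementary poles on a diagonal background.

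## The reduction problem for coset models

### Origin of the problem

In 1978–79 Belinski and Zakharov [2] turned the integrability of the symmetry reduced vacuum equations into an algebraic solution generating method. Their linear system can be written for any model whose fields form a coset matrix, and so for all the theories listed in [3]. Alekseev's survey [1] stresses that this is not enough. The dressing must also satisfy reduction conditions which keep the new matrix in the coset, and for complicated cosets these were not known in a usable form. The main example in [1] is five-dimensional minimal supergravity. For this theory Figueras, Jamsin, Rocha and Virmani [4] showed that general soliton vectors lead out of the coset, and left the conditions on them as an open problem.

The survey also makes three observations on the scope of soliton methods. Electrovacuum solitons with real poles do not come out of the algorithm. Five-dimensional black holes do not appear as solitons on flat space. Vacuum solutions with rational axis data are mostly, perhaps always, solitons or limits of solitons.

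### Earlier and later developments

Reductions defined by involutions are covered by Mikhailov's theory [5]. Beheshti and Tahvildar-Zadeh [6] applied this idea to axisymmetric harmonic maps, including the electrovacuum case. The group $G_2$, however, is not cut out of $GL(7)$ by involutions.

The closest earlier work is that of Katsimpouri, Kleinschmidt and Virmani [7]. They factorized $SO(4,4)$ monodromy matrices with simple poles and rank-two residues, and obtained a determinant for the conformal factor. Donaldson, Fox and Goertsches [8] built simple factors for rational loops in compact $G_2$ from null planes. Alekseev [9] developed the integral equation method for the self-dual form of the linear system.

Recent solutions of minimal supergravity [10] were still obtained by vacuum dressing followed by charging transformations. Diagonal backgrounds have been standard since Pomeransky's work [11]. The resulting method is regarded as involving guesswork, with no guarantee of generality [12]. For the related problem on Riemannian toric instantons see [13].

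### Results of this paper

(a) We give reduction conditions on the constant pole data, for every simple group, in both the elliptic and the hyperbolic case, and prove a converse (Theorem 1).

(b) We construct the elementary solitons explicitly on an arbitrary background (Theorem 2). For $G_{2(2)}$ they exhaust the group-valued dressings with simple poles. This answers the question of [4].

(c) We classify solutions with rational axis data up to group-valued dressing (Theorem 3). This decides which of them are solitons on flat space.

(d) For split groups we prove that elementary solitons on diagonal backgrounds give all these solutions, with no limits or fusion of poles (Theorem 4).

## Field equations and the dressing procedure

### Coset matrices

Let $G\subset SL(n,\mathbb C)$ be a connected, simply connected simple group, stable under complex conjugation and transposition. Let $\mathfrak g$ be its Lie algebra, and assume that the group $G(\mathbb R)$ of its real matrices is noncompact. Put
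$$X=\{gg^T:\ g\in G\}.$$
This is a smooth closed subvariety of $G$. The stabilizer $G\cap O(n,\mathbb C)$ of the unit matrix is connected by Steinberg's theorem [14].

The field $M$ takes values in the set $X(\mathbb R)$ of real matrices of $X$. It is positive definite for spacelike reductions and in general indefinite for timelike ones. All models of [3] have this form. Examples are Einstein–Maxwell theory ($SU(2,1)$, written with real $6\times6$ matrices), minimal supergravity ($G_{2(2)}$, $n=7$) and eleven-dimensional supergravity ($E_{8(8)}$, $n=248$).

Let $x=(\alpha,\beta)$, $\alpha>0$, be Weyl coordinates. Put $p=\alpha$ in the hyperbolic case, $p=i\alpha$ in the elliptic case, and $\xi=\beta+p$, $\eta=\beta-p$. The field equations are
$$\partial_\eta(pU)+\partial_\xi(pV)=0,\qquad U=\partial_\xi M\,M^{-1},\quad V=\partial_\eta M\,M^{-1},\tag{1}$$
$$\partial_\xi\ln f=\tfrac p2\langle U,U\rangle,\qquad \partial_\eta\ln f=-\tfrac p2\langle V,V\rangle.\tag{2}$$
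Here $f$ is the conformal factor of the three-dimensional metric. The invariant form is normalized by $\langle H,H\rangle=2$ for the coroot $H$ of a long root. All solutions are local and real analytic.

### The linear system

Equation (1) is the integrability condition of the system [2]
$$D_\xi\Psi=\frac{p\,U}{p-\lambda}\Psi,\qquad D_\eta\Psi=\frac{p\,V}{p+\lambda}\Psi,\tag{3}$$
$$D_\xi=\partial_\xi+\frac{\lambda}{p-\lambda}\partial_\lambda,\qquad D_\eta=\partial_\eta-\frac{\lambda}{p+\lambda}\partial_\lambda .$$
These operators differentiate at a fixed value of
$$w=\beta+\tfrac12(\lambda+\lambda^*),\qquad \lambda^*=p^2/\lambda .$$
We write $w_\lambda=\frac12(1-p^2/\lambda^2)$ for $\partial w/\partial\lambda$. The following remark will be used twice.

**Remark.** *If $S(\lambda,x)$ is holomorphic near $\lambda=p$ and $D_\xi S=D_\eta S=0$, then $S(\lambda^*,x)=S(\lambda,x)$.* Indeed, $(p-\lambda)D_\xi$ and $D_\eta$ are independent holomorphic vector fields there, and they span the kernel of $dw\neq0$. So $S$ is a function of $w$.

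Fix a reference point $x_0$, and let $M_0=M(x_0)$, $p_0=p(x_0)$. Near any $\lambda\ne0,\infty,\pm p_0$ we normalize $\Psi$ by $\Psi(\lambda,x_0)=I$. Then $\Psi$ is $G$-valued and real, in the sense that $\overline{\Psi(\bar\lambda)}=\Psi(\lambda)$. Since $M\Psi(\lambda^*)^{-T}$ also solves (3),
$$\Psi(\lambda)M_0\Psi(\lambda^*)^T=M.\tag{4}$$

### Pole data and dressing matrices

Write $\gamma\sim\gamma'$ if two invertible meromorphic matrix germs differ by a left factor which is holomorphic and invertible. An equivalence class will be called a *singular part*.

*Pole data* consist of distinct points $\nu_1,\dots,\nu_L\neq0,\infty,\pm p_0$ and singular parts $\gamma_k(t)$, where $t=w-w_k$ and $w_k=w(\nu_k,x_0)$. The collection must be invariant under complex conjugation and under
$$(\nu,\gamma)\mapsto(p_0^2/\nu,\ M_0\gamma^{-T}M_0^{-1}).\tag{5}$$
Let $\mu_k(x)$ be the root of $w(\lambda,x)=w_k$ with $\mu_k(x_0)=\nu_k$.

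The *dressing matrix* $\chi(\lambda,x)$ is the rational function of $\lambda$ such that $\chi(\infty)=I$, such that $\chi$ is holomorphic and invertible away from the $\mu_k$, and such that
$$\chi\Psi\sim\gamma_k\quad\text{at }\lambda=\mu_k .\tag{6}$$
By Liouville's theorem it is unique, and hence real. At $x_0$ the problem involves the background only through $M_0$. We assume that it has a solution $h(\lambda)$ there. It is then solvable for all nearby $x$, because canonical factorization is stable under small perturbations [15].

The dressed field is $M'=\chi(0)M$. We recall the standard argument. By (6), the logarithmic derivative $D_\xi(\chi\Psi)(\chi\Psi)^{-1}$ is regular at the $\mu_k$. It has at most a simple pole at $\lambda=p$, vanishes at infinity, and equals $U'=\partial_\xi M'M'^{-1}$ at $\lambda=0$. The same holds for $D_\eta$. So $\chi\Psi$ solves (3) for $M'$, and $M'$ solves (1). The residue at $\lambda=p$ gives
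$$U'=\chi\,(U+W)\,\chi^{-1},\qquad W=\chi^{-1}\partial_\lambda\chi,\qquad \lambda=p .\tag{7}$$
This argument does not use the symmetries of the data. With them, (4)–(6) show that $\chi(\lambda)M\chi(\lambda^*)^T$ has no poles, so
$$\chi(\lambda)\,M\,\chi(\lambda^*)^T=M'.\tag{8}$$

## Reduction conditions for an arbitrary coset

**Theorem 1.**

*(a) Suppose that each $\gamma_k$ has a $G$-valued representative. Then, for every background with $M(x_0)=M_0$, the matrix $\chi$ is $G$-valued and $M'\in X(\mathbb R)$.*

*(b) Conversely, suppose that for given pole data $M'$ lies in $\mathbb C^*X$ for every such background. Then $h$ takes values in $G\cdot\mathcal Z$, where $\mathcal Z$ is the centralizer of $G$ in $GL(n,\mathbb C)$.*

*Proof.* We use the fact that a reductive subgroup of $GL(n,\mathbb C)$ is the common stabilizer of its invariant tensors.

(a) Let $\tau$ be a $G$-invariant tensor. By (6), $\chi$ is a holomorphic matrix times $\gamma_k\Psi^{-1}$ near $\mu_k$. So $\chi\cdot\tau$ has no poles and equals its value $\tau$ at infinity. Hence $\chi\in G$. Putting $\lambda=p$ in (8) gives $M'=\chi(p)M\chi(p)^T\in X$.

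(b) Take a real $Y\in\mathfrak g$ with $YM_0=M_0Y^T$, and the Kasner background $M=(\alpha/\alpha_0)^{2Y}M_0$. Here $U=-V=Y/p$, so $\lambda^Y$ solves (3).

Let $\tau$ be invariant under $\mathbb C^*G$. By hypothesis, $\tau$ is a constant solution of the tensor form of (3) for $M'$. Therefore $\chi^{-1}\cdot\tau$ is a solution for $M$, and the Remark applies to $S=\lambda^{-Y}\chi^{-1}\cdot\tau$. With $\tau_0=h^{-1}\cdot\tau$ we obtain, at $x_0$ and for $\lambda$ near $p_0$,
$$\tau_0(\lambda)=(\lambda/\lambda^*)^{Y}\cdot\tau_0(\lambda^*).$$
The tensor $\tau_0$ does not depend on $Y$. Replace $Y$ by $sY$ and differentiate at $s=0$. This gives $Y\cdot\tau_0=0$.

These matrices $Y$ span the $(-1)$-eigenspace of a nontrivial involution of the simple algebra $\mathfrak g$, so they generate $\mathfrak g$. Thus $h^{-1}\cdot\tau$ is $G$-invariant for each such $\tau$, which means that $hGh^{-1}\subset\mathbb C^*G$. Passing to commutator subgroups, we see that $h(\lambda)$ normalizes $G$. Its values form a connected set containing $I$. They therefore lie in the identity component of the normalizer, which is contained in $G\cdot\mathcal Z$. ∎

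For $G_2$, $F_4$ and $E_8$ in their smallest representations, $\mathcal Z$ consists of scalars and $G$ has trivial centre. Then $h$ is a rational scalar times a rational $G$-valued matrix. The scalar only rescales $M'$, and the usual normalization of the determinant removes it. For these groups, the condition in (a) is therefore necessary and sufficient, up to that normalization.

## Explicit form of the solitons

### Elementary singular parts

Let $E\in\mathfrak g$ be a long root vector, that is, any conjugate of the highest root vector. Complete it to an $\mathfrak{sl}_2$-triple $(E,H,F)$. Then $\langle E,F\rangle=1$, the eigenvalues of $\operatorname{ad}H$ lie between $-2$ and $2$, and the eigenspace for $-2$ is $\mathbb CF$. For $c\in\mathbb C$ define the *elementary* singular part
$$\gamma_{E,c}(t)=t^H\exp(ctF).$$
A multiplication of $2\times2$ matrices shows that
$$\gamma_{E,c}\sim\exp\big(E/(ct)\big)\qquad(c\ne0).\tag{9}$$
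By (9) and continuity in $c$, the class depends only on $(E,c)$. For $SL(2)$ these are singular parts of the Hoenselaers–Kinnersley–Xanthopoulos type [16].

**Lemma 1.** *If $\kappa(t)$ is a holomorphic $G$-valued germ, then $\gamma_{E,c}\,\kappa^{-1}\sim\gamma_{E',c'}$, where*
$$E'=\kappa(0)E\kappa(0)^{-1},\qquad c'=c-\langle E,\kappa^{-1}\dot\kappa(0)\rangle .$$
*A change of local parameter $t=bs+O(s^2)$ gives $\gamma_{E,c}(t)\sim\gamma_{E,bc}(s)$.*

*Proof.* Suppose that a holomorphic $G$-valued germ $\kappa_1$ has $\kappa_1(0)=I$ and $\langle E,\dot\kappa_1(0)\rangle=0$. Then the linear term of $\ln\kappa_1$ has no component along $F$, so $t^H\kappa_1t^{-H}$ is holomorphic and invertible. If $\kappa(0)=I$, apply this to $\kappa_1=e^{ctF}\kappa^{-1}e^{-c'tF}$. A constant factor $\kappa(0)$ merely conjugates the triple. For the last statement, apply it to $\kappa_1=e^{c(t-bs)F}$ in the parameter $s$. ∎

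In particular, every germ $\kappa_1t^H\kappa_2$ with holomorphic $G$-valued $\kappa_1,\kappa_2$ is elementary.

Now take elementary pole data $(\nu_k,E_k,c_k)$. The symmetry (5) becomes
$$(\nu,E,c)\mapsto(p_0^2/\nu,\,-M_0E^TM_0^{-1},\,c).$$
By Lemma 1, condition (6) says that $\chi\sim\gamma_{\hat E_k,g_k}(\lambda-\mu_k)$, where
$$\hat E_k=\Psi E_k\Psi^{-1},\qquad g_k=c_kw_\lambda-\langle E_k,\Psi^{-1}\partial_\lambda\Psi\rangle,\qquad\lambda=\mu_k .\tag{10}$$

### Determinant and product formulas

For every group except $E_8$ there is a faithful representation in which $E^2=0$. In it, put $d=\operatorname{rank}E$, so that $\operatorname{tr}(YY')=d\langle Y,Y'\rangle$ on $\mathfrak g$.

Factor $E_k=P_k^0Q_k^0$ into constant $n\times d$ and $d\times n$ matrices. Put $P_k=\Psi(\mu_k)P_k^0$ and $Q_k=Q_k^0\Psi(\mu_k)^{-1}$. The rows of $Q_k$ are the Belinski–Zakharov vectors. Let $P$ be the row of blocks $P_k$, let $Q$ be the column of blocks $Q_k$, and set
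$$\Lambda=\operatorname{diag}(\mu_kI_d),\qquad \Gamma_{kk}=g_kI_d,\qquad\Gamma_{kl}=\frac{Q_kP_l}{\mu_k-\mu_l}\quad(k\ne l).$$

**Theorem 2.**

*(a) If $E^2=0$, the dressing matrix exists exactly where $\det\Gamma\ne0$, and*
$$\chi=I+P\Gamma^{-1}(\lambda-\Lambda)^{-1}Q,\qquad M'=(I-P\Gamma^{-1}\Lambda^{-1}Q)\,M,\tag{11}$$
$$f'=C\,f\,(\det\Gamma)^{1/d}\prod_k w_\lambda(\mu_k)^{-1},\qquad C=\text{const}.\tag{12}$$

*(b) In any representation, put $\Psi_0=\Psi$. Compute $\hat E_k,g_k$ from $\Psi_{k-1}$ by (10), and set*
$$\chi_k=\exp\frac{\hat E_k}{g_k(\lambda-\mu_k)},\qquad\Psi_k=\chi_k\Psi_{k-1}.$$
*Where no $g_k$ vanishes,*
$$\chi=\chi_L\cdots\chi_1,\qquad f'=Cf\prod_k\frac{g_k}{w_\lambda(\mu_k)}.$$

*In both cases $M'\in X(\mathbb R)$.*

*Proof.* The last statement is Theorem 1(a). Along the pole trajectories, (3) and (10) give
$$\partial_\xi\mu_k=\frac{\mu_k}{p-\mu_k},\qquad \partial_\xi\ln w_\lambda(\mu_k)=\frac{-p}{(p-\mu_k)^2},\qquad \partial_\xi g_k=-p\,\frac{\langle\hat E_k,U\rangle+g_k}{(p-\mu_k)^2}.\tag{13}$$
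For the last formula we used
$$D_\xi(\Psi^{-1}\partial_w\Psi)=\Psi^{-1}\,\partial_w\Big[\frac{pU}{p-\lambda}\Big]\,\Psi .$$
The $\eta$-derivatives follow by the substitution $p\to-p$, $U\to V$, so we treat only $\xi$.

(b) By (9), the factor $\chi_k$ produces the required singular part at $\mu_k$ and is regular elsewhere. For one such factor, (7) holds with $W=-\hat E/(g(p-\mu)^2)$. Since $\langle\hat E,\hat E\rangle=0$, formulas (13) give
$$\tfrac p2\big(\langle U',U'\rangle-\langle U,U\rangle\big)=-\frac{p\langle\hat E,U\rangle}{g(p-\mu)^2}=\partial_\xi\ln\frac g{w_\lambda(\mu)} .$$
Now use (2) and iterate.

(a) Here $H$ has only the eigenvalues $0,\pm1$, and $F^2=0$. With $s=\lambda-\mu_k$ and the triple of $\hat E_k$, we need $\chi\,(I-g_ksF)\,s^{-H}$ to be holomorphic. Its invertibility is then automatic, since $\det\chi$ has no poles and so equals $1$.

Restrict this condition to the three eigenspaces of $H$. It says that $\chi$ has at most a simple pole, that the residue has the form $C_kQ_k$, and that the constant Laurent coefficient maps $P_k$ to $g_kC_k$. Here we used $Q_kFP_k=I_d$, which follows from $\hat E_kF\hat E_k=\hat E_k$. Thus
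$$\chi=I+\sum_l\frac{C_lQ_l}{\lambda-\mu_l},\qquad \sum_lC_l\Gamma_{lk}=P_k .$$
Every solution of this square linear system gives a dressing matrix, and the dressing matrix is unique. So it exists exactly when $\Gamma$ is invertible. This proves (11).

To prove (12), put $R=(p-\Lambda)^{-1}$. Since $Q_kP_k=0$, we have $QP=\Lambda\Gamma-\Gamma\Lambda$, that is,
$$RQPR=R\Gamma-\Gamma R .$$
This gives $\chi(p)\,PR\Gamma^{-1}=P\Gamma^{-1}R$, and hence $W=-PR\Gamma^{-1}RQ$. By (7),
$$\operatorname{tr}U'^2-\operatorname{tr}U^2=-2\operatorname{tr}(\Gamma^{-1}RQUPR)-2\operatorname{tr}(\Gamma^{-1}R\Gamma R)+2\operatorname{tr}R^2 .$$
On the other hand, (3) and (13) give, block by block,
$$\partial_\xi\Gamma=-p\,R\,(QUP+\Gamma)\,R .$$
On the diagonal we used $Q_kUP_k=\langle\hat E_k,U\rangle I_d$. This follows from the identity $[E,[E,Y]]=-2\langle E,Y\rangle E$ for $Y\in\mathfrak g$. Comparing the last two displays,
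$$\tfrac p2(\operatorname{tr}U'^2-\operatorname{tr}U^2)=\partial_\xi\ln\det\Gamma-d\sum_k\partial_\xi\ln w_\lambda(\mu_k).$$
Together with (2) this is (12). ∎

When all $|c_k|$ are large, the denominators in both parts are nonzero near $x_0$.

### Five-dimensional minimal supergravity

The group $G_2$ preserves a scalar product $(\,,)$ and a cross product $\times$ on $\mathbb C^7$. Write $u\wedge v$ for the map $y\mapsto(v,y)u-(u,y)v$.

**Corollary 1.** *The $G_2$-valued dressings with simple poles are exactly those given by (11) and (12) with $d=2$ and*
$$E_k=u_k\wedge v_k,\qquad u_k\times v_k=0,\tag{14}$$
*where $u_k,v_k$ are linearly independent constant vectors.*

*Proof.* By the Cartan decomposition [17], any $G$-valued meromorphic germ has the form $\kappa_1t^H\kappa_2$, where $H$ is a cocharacter and $\kappa_1,\kappa_2$ are holomorphic and $G$-valued. On $\mathbb C^7$ the eigenvalues of $H$ are $0,\pm h_1,\pm h_2,\pm h_3$, with integers $h_1+h_2+h_3=0$. The pole is simple only if $\{h_i\}=\{1,-1,0\}$. Then $H$ is the coroot of a long root, so the singular part is elementary.

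The long root vectors are exactly the elements of $\mathfrak g_2$ of rank two. An antisymmetric map of rank two has the form $u\wedge v$, and it belongs to $\mathfrak g_2$ exactly when $u\times v=0$. ∎

So each pole carries two Belinski–Zakharov vectors subject to (14), and one further constant $c_k$. The partner pole at $\mu_k^*$ is fixed by (5).

For $E_8$ with $n=248$, every nonzero cocharacter takes a value at least $2$ on some root. No nontrivial $E_8$-valued dressing then has only simple poles, and part (b) of Theorem 2 takes the place of the usual ansatz.

## Solutions with rational axis data

### Dressing in terms of axis data

Let $M$ be analytic near a point of the axis $\alpha=0$, and put $m(\beta)=M(0,\beta)$. The values $m$ determine $M$. Indeed, for $M=\sum M_k(\beta)\alpha^k$, equation (1) expresses $k^2M_k$ through the lower coefficients.

We recall the reconstruction of $M$ from $m$ [18]. For small $\alpha$, the matrix $m(w(\lambda,x))$ is close to a constant on the circle $|\lambda|=\alpha$. It therefore has a unique canonical factorization, analytic in $(\alpha,\beta)$ up to $\alpha=0$. Uniqueness and the symmetry $m=m^T$ give it the form
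$$m(w)=\Phi(\lambda)^{-1}\,\tilde M\,\Phi(\lambda^*)^{-T}.\tag{15}$$
Here $\Phi$ is real, holomorphic and invertible on a neighbourhood of $|\lambda|\ge\alpha$, and $\Phi(\infty)=I$.

The Liouville arguments used above show that $\Phi$ is $G$-valued and solves (3) for $\tilde M$. Since $\tilde M=m$ on the axis, $\tilde M=M$. Below, all reference points lie in the region where (15) holds.

**Lemma 2.** *Let $M,M'$ be analytic near the same axis point. Then $M'$ is a dressing of $M$, at some reference point, if and only if*
$$m'=B\,m\,B^T\tag{16}$$
*for a real rational matrix $B(w)$ with $B(\infty)=I$. In this case $\chi=\Phi'B\Phi^{-1}$ for $|\lambda|\geq\alpha$. In particular, $\chi$ is $G$-valued exactly when $B$ is.*

*Proof.* Given $\chi$, put $B=\Phi'^{-1}\chi\Phi$. This matrix is annihilated by $D_\xi$ and $D_\eta$, and it is meromorphic on a neighbourhood of $|\lambda|\ge\alpha$. By the Remark, $B(\lambda^*)=B(\lambda)$ near $\lambda=p$, and hence near the whole circle. So $B$ is a rational function of $w$. Equations (8) and (15) give (16).

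Given $B$, choose $x_0$ so that $B(w)$ is regular and invertible on the circle. Put $\chi=\Phi'B\Phi^{-1}$ for $|\lambda|\ge\alpha$. By (15) and (16), on the circle
$$\chi(\lambda)=M'\chi(\lambda^*)^{-T}M^{-1}.$$
The right side is meromorphic inside the circle. So $\chi$ is rational, satisfies (8), and has $\chi(0)M=M'$. It maps solutions of (3) for $M$ to solutions for $M'$. Hence it is the dressing matrix whose pole data are the singular parts of $\chi(\cdot,x_0)$. ∎

### The signature as a complete invariant

We say that $M$ has *rational axis data* if $m(w)$ is rational and finite at infinity. Rationality is known for vacuum and electrovacuum black holes [19]. In five dimensions, finiteness at infinity holds when one reduces along time and the Hopf direction [12].

For real $w$ other than a pole, the *signature* of $m(w)$ will mean its orbit in $X(\mathbb R)$ under $m\mapsto gmg^T$, $g\in G(\mathbb R)$. These orbits are open, so the signature can change only at real poles of $m$.

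**Theorem 3.** *Let $M,M'$ have rational axis data near the same axis point, with $m(\infty)=m'(\infty)$. Then $M'$ is a $G$-valued dressing of $M$ if and only if $m(w)$ and $m'(w)$ have the same signature for all but finitely many real $w$.*

We use two published theorems on a connected linear algebraic group $K$ over the field $\mathbb R(w)$.

- *Hasse principle* (Scheiderer [20]). A $K$-torsor which has a point over every real closure of $\mathbb R(w)$ has a point over $\mathbb R(w)$.
- *Weak approximation* (Colliot-Thélène [21]). The group $K(\mathbb R(w))$ is dense in $K(\mathbb R((1/w)))$.

*Proof.* Necessity follows from (16).

For sufficiency, consider the variety
$$\mathcal Y=\{B\in G:\ BmB^T=m'\}$$
over $\mathbb R(w)$. It is a torsor under the stabilizer $K$ of $m$. Over the algebraic closure, $K$ is conjugate to $G\cap O(n)$, so it is connected.

The orderings of $\mathbb R(w)$ correspond to the one-sided neighbourhoods of the points of $\mathbb R\cup\{\infty\}$. By hypothesis, the fibres of $\mathcal Y$ have real points throughout each sufficiently small such neighbourhood. By Tarski's transfer principle, $\mathcal Y$ has a point over each real closure. The Hasse principle gives a point $B_1\in\mathcal Y(\mathbb R(w))$.

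It remains to normalize at infinity. The map $g\mapsto g\,m\,g^T$ is a submersion onto $X$, and $m(\infty)=m'(\infty)$. The implicit function theorem therefore gives a real power series $B_2$ in $1/w$ which lies in $\mathcal Y$ and has $B_2(\infty)=I$. Approximate $B_1^{-1}B_2\in K(\mathbb R((1/w)))$ to high order by $\kappa\in K(\mathbb R(w))$. Then $B=B_1\kappa$ satisfies (16) and $B(\infty)=I$. Lemma 2 completes the proof. ∎

### Weyl backgrounds

Let $\mathfrak a$ be a maximal abelian space of real symmetric matrices in $\mathfrak g$. Let $A$ and $N$ be the complexifications of the torus and of the unipotent factor in the Iwasawa decomposition. In a suitable orthonormal basis, $A$ is diagonal and $N$ is lower unitriangular.

By the Iwasawa decomposition, the set
$$X^\circ=\{uau^T:\ u\in N,\ a\in A\}$$
is Zariski open in $X$. Its factors $u,a$ are those of the Gauss decomposition. They are unique, they depend rationally on the matrix, and they are real for real matrices.

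We call $A$-valued solutions *Weyl solutions*. In minimal supergravity, $A$ is the diagonal torus of the vacuum subgroup $SL(3)$, so these are diagonal vacuum metrics. The same is true in eleven-dimensional supergravity.

Any real rational $A$-valued function which is finite at infinity can be written as
$$a(w)=a_\infty\prod_k(w-w_k)^{H_k},\qquad\sum_kH_k=0,$$
with cocharacters $H_k$ of $A$. It is the axis value of the Weyl solution
$$M=a_\infty\prod_k\mu_k^{H_k},\tag{17}$$
where $\mu_k$ is the root of $w(\lambda,x)=w_k$ with $|\mu_k|>\alpha$. Indeed, $\ln\mu_k$ solves the scalar form of (1), and $\mu_k\to2(w_k-\beta)$ on the axis. The points $w_k$ are the rod endpoints. They are real or come in conjugate pairs.

**Corollary 2.** *Let $M$ have rational axis data whose signature changes exactly at $w_1<\dots<w_r$. Up to a constant $G(\mathbb R)$-transformation, $M$ is a $G$-valued dressing of a Weyl solution with exactly these rod endpoints. No Weyl background with fewer real endpoints can be used.*

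*Proof.* Each orbit in $X(\mathbb R)$ is open, so it meets $X^\circ$. It therefore contains a sign matrix $(-1)^H$, with $H$ a cocharacter of $A$. Bring $m(\infty)$ to such a form $s_0$. Choose $H_k$ so that $s_0(-1)^{H_k}$ represents the signature on $(w_k,w_{k+1})$. Apply Theorem 3 to $m$ and
$$a(w)=s_0\prod_{k=1}^{r-1}\Big(\frac{w-w_k}{w-w_{k+1}}\Big)^{H_k}.$$
Minimality holds because the signature of any background must change at each $w_k$. ∎

### Which solutions are solitons on flat space

For $SU(2,1)$ there are two sign matrices in $A$. For $G_{2(2)}$ there are four, and the Weyl group permutes the three nontrivial ones transitively. In both cases there are thus two signatures, definite and indefinite.

In both theories, the Gauss decomposition shows that $m(w)$ is definite exactly where the Killing vectors used in the reduction to three dimensions have a positive definite Gram matrix. For flat space, $m(w)$ is indefinite along the whole real line (for five dimensions see the explicit matrix in [12]). Theorem 3 now gives the following criterion.

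**Corollary 3.** *In Einstein–Maxwell theory and in five-dimensional minimal supergravity, consider a solution with rational axis data and the same limit at infinity as flat space. It is a $G$-valued dressing of flat space if and only if this Gram matrix, continued along the real $w$-line, is nowhere positive definite.*

Suppose that the axis segment ends on a non-degenerate horizon. The determinant of the Gram matrix has a simple zero there, and the matrix becomes positive definite just beyond it. Such a black hole is therefore never a $G$-valued soliton on flat space, whatever the number, positions and orders of the poles.

For the Kerr–Newman family, $-g_{tt}(w)$ is a positive multiple of $w^2-\ell^2$, where $\ell^2>0$ exactly in the subextreme case. So precisely the extreme and overextreme members are dressings of flat space. These statements are rigorous counterparts of the first two observations quoted from [1].

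There is no conflict with the classical construction of the Kerr metric. The vacuum solitons of [2] become unimodular only after division by a square root of their determinant, and this can reverse the sign of the $2\times2$ matrix $m$.

### Completeness of the elementary solitons

The dressing in Theorem 3 may have poles of high order. If the background is allowed additional rod endpoints, real or complex, they can be avoided.

**Theorem 4.** *Let $G(\mathbb R)$ be split, and let $M$ have rational axis data. Up to a constant $G(\mathbb R)$-transformation, $M$ is a dressing of a Weyl solution (17) in which all singular parts are elementary. The number of pairs of poles $(\mu,\mu^*)$ is at most $2\sum_id_i$. Here $d_i$ is the number of poles of $m$, counted with multiplicity, in the $i$-th fundamental representation.*

*Proof.* Replace $m$ by $gmg^T$ with a generic $g\in G(\mathbb R)$. Each condition imposed on $g$ below holds on a Zariski open dense set, and $G(\mathbb R)$ is Zariski dense in $G$. First we require $m(\infty)\in X^\circ$. The Gauss decomposition then gives
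$$m(w)=u(w)\,a(w)\,u(w)^T$$
with real rational factors. We shall determine the singular parts of $u$.

*Step 1: $u$ is regular at the poles of $m$.* Realize each fundamental representation compatibly with conjugation and transposition, and let $v_i$ be a real unit vector in it fixed by $N^T$. With $\Delta_i(m)=v_i^Tmv_i$ we have
$$u\,v_i=m\,v_i/\Delta_i(m).\tag{18}$$
The map $u\mapsto(uv_i)_i$ is a closed embedding of $N$, because orbits of unipotent groups are closed and the stabilizer is trivial.

By the generalized Cartan decomposition [22], each element of $X$ has the form $ke^Yk^T$, with $Y\in\mathfrak a$ and $k$ in the compact group $G_c=G\cap SU(n)$. Using the Weyl group we get, in the $i$-th representation,
$$\max_{k\in G_c}|\Delta_i(kmk^T)|=\|m\| .$$
By continuity and homogeneity, the same identity holds for the leading Laurent coefficient of $m(w)$ at a pole. So for generic $g$, the function $\Delta_i(m(w))$ has a pole of the same order as $m$ itself in that representation. By (18), $u$ is regular there.

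The singular points of $u$ are thus zeros of the $\Delta_i(m(w))$, and there are at most $\sum_id_i$ of them.

*Step 2: the form of $u$ at these points.* Since $G(\mathbb R)$ is split, $AN$ is a Borel subgroup, and $X^\circ$ is its open orbit. For a simple root $\sigma$, let $\mathcal P_\sigma=N^\sigma\mathcal L_\sigma\supset AN$ be the corresponding minimal parabolic subgroup, with unipotent radical $N^\sigma$ and Levi factor $\mathcal L_\sigma$.

The complement $\Sigma$ of $\bigcup_\sigma\mathcal P_\sigma\cdot X^\circ$ has codimension at least two in $X$. To see this, suppose that $\Sigma$ has a component of codimension one. That component is stable under $AN$. It is not stable under $G$, so some $\mathcal P_\sigma$ moves it onto a dense set. It then meets $\mathcal P_\sigma\cdot X^\circ$, which is a contradiction.

The points of $\mathcal P_\sigma\cdot X^\circ$ have a unique block Gauss decomposition $u_1qu_1^T$, with $u_1\in N^\sigma$ and $q=ll^T$, $l\in\mathcal L_\sigma$. Under $\mathcal L_\sigma\to PGL(2)$, the factor $q$ maps to the class of a nondegenerate symmetric matrix $(q_{ij})$. This map is equivariant onto a homogeneous space, so it is a submersion.

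Hence $q_{11}=0$ defines a smooth hypersurface, on which $q_{12}\ne0$. Off this hypersurface the point lies in $X^\circ$, and
$$u=u_1\exp\big((q_{12}/q_{11})E_\sigma\big),$$
where $E_\sigma$ is the root vector of $\sigma$.

Kleiman's theorem [23] states that, in characteristic zero, a generic translate of a map into a homogeneous space is transverse to a given smooth subvariety. So for generic $g$, the curve $m(w)$ misses $\Sigma$ and crosses these hypersurfaces transversally. At each singular point $w_0$ of $u$ we therefore have
$$u\sim\exp(cE_\sigma/t),\qquad t=w-w_0,\quad c\neq0 .$$

*Step 3: short roots.* If $\sigma$ is long, this singular part is elementary by (9). If $\sigma$ is short, choose the coroot $H$ of a long root with $\sigma(H)=-1$. It exists because the long roots span the root space, and their coroots take only the values $0,\pm1$ on a short root. Then
$$\exp(cE_\sigma/t)\,t^H=t^H\exp(cE_\sigma),$$
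and the right side is elementary.

For each singular point $w_0$ of short type, choose an auxiliary point $w_0'$ at which $u$ is regular. Take these points distinct, and make all choices compatible with complex conjugation. Put
$$b(w)=\prod\Big(\frac{w-w_0}{w-w_0'}\Big)^{H},\qquad B=u(\infty)^{-1}\,u\,b .$$
By Lemma 1, all singular parts of $B$ are elementary, including those at the points $w_0'$. There are at most $2\sum_id_i$ of them. Moreover $B(\infty)=I$, and
$$u(\infty)^{-1}\,m\,u(\infty)^{-T}=B\,(b^{-2}a)\,B^T .$$

By Lemma 2, the transformed solution is a dressing of the Weyl solution with axis data $b^{-2}a$. Outside the circle $|\lambda|=\alpha$ we have $\chi=\Phi'B\Phi^{-1}$, so the singular parts there are elementary by Lemma 1. Inside the circle they are elementary by (5). ∎

For $G_{2(2)}$, Theorems 2 and 4 together give a closed result. *Up to a constant transformation, every solution of five-dimensional minimal supergravity with rational axis data is given by formulas (11), (12) and (14) on a diagonal vacuum background.* The determinant formula is complete in the same sense for every split group other than $E_{8(8)}$. For $E_{8(8)}$, the elementary dressing is given by the product formula, or by its limit in the constants $c_k$ when an intermediate $g_k$ vanishes identically.

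## Concluding remarks

The obstacle described in [1] can be removed within the Belinski–Zakharov form of the linear system. The reduction conditions are constant algebraic conditions, imposed separately at each pole. For rational axis data with a given limit at infinity, the only invariant of the resulting transformations is the signature along the real line. Black holes need nontrivial backgrounds because this signature changes at a non-degenerate horizon.

The results have three limitations. They concern local solutions, so regularity of horizons and absence of conical singularities must still be imposed on the parameters. Rationality of the axis data is a hypothesis in Theorems 3 and 4. Finally, Theorem 4 is proved only for split groups, and its bound on the number of poles is not claimed to be sharp.
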